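# Manipulating any scoring rule with a doubly logarithmic number of extra voters

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the Borda rule, a successful coalitional manipulation can be found in polynomial time with one voter more than the optimum. For general positional scoring rules on $m$ candidates, the best known guarantee has been $m-2$ extra voters (Xia, Conitzer and Procaccia, 2010). We give a deterministic polynomial-time algorithm that, for every scoring rule, uses $O(\min\{\log m,\log\log \mathrm{OPT}\})$ extra voters. For polynomially bounded scores the error is $O(\log\log m)$.

## 1. The problem and the result

An instance of *unweighted coalitional optimization* consists of:

- $m\ge2$ candidates, including a preferred candidate $p$;
- an integer scoring vector $\alpha_1\ge\dots\ge\alpha_m$, written in binary, with $A=\alpha_1-\alpha_m\ge1$;
- a list of $N$ ballots already cast, and a tie-breaking order.

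A ballot gives $\alpha_i$ points to the candidate in position $i$. Let OPT be the least number of additional ballots that make $p$ win. Logarithms are to base 2.

### Previous results

For Borda, Zuckerman, Procaccia and Rosenschein [2] find a manipulation with at most $\mathrm{OPT}+1$ ballots, and computing OPT is NP-hard [4, 5]. Schmerler and Hazon [1] extend this guarantee to Borda voting in a negotiating team, where a whole set of candidates must be lifted above the others.

For arbitrary scoring rules, Xia, Conitzer and Procaccia [3] obtain $\mathrm{OPT}+m-2$. They show by an integrality gap that their analysis is tight, which leaves open whether another algorithm can do better. To my knowledge, their additive bound is still the best one valid for all scoring rules.

Later work changes the objective or restricts the rule. Keller, Hassidim and Hazon use a configuration LP to approximate the *score margin* achievable by a coalition of fixed size [6]. Through a reduction to manipulation, they also obtain a randomized additive $\tilde O(\sqrt{\mathrm{OPT}})$ bound for bribery, for a restricted family of rules [7]. Guo, Hu and Zhang [8] study multiwinner manipulation, treating general rules through a continuous relaxation.

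### What is new

**Theorem 1.** There are an absolute constant $C$ and a deterministic polynomial-time algorithm that, on every instance, makes $p$ win using at most
$$\mathrm{OPT}+C\min\{\log m,\ \log\log(\mathrm{OPT}+4),\ \log\log(A+4)\}$$
additional ballots.

The bound $m-2$ thus improves exponentially for all scoring rules, and doubly exponentially for polynomially bounded scores. The middle term is independent of both $m$ and the rule. It gives a constant-factor approximation whose ratio tends to 1 as OPT grows, uniformly over all scoring rules. Section 5 proves the same bound for lifting a prescribed set of candidates to the top.

I have not optimized $C$, which is large. I do not prove a constant additive error for all rules. That stronger statement remains open.

### The idea

The Borda analysis in [1], following [2], has three parts. Greedy rebalancing keeps the scores of the critical candidates close together. Those scores are compared with their average. An extra ballot then absorbs the remaining spread.

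For a general rule, a candidate's state has two parameters: the number $r$ of points by which it must still be overtaken, and the number $c$ of its ballot positions not yet fixed. We work with the *lines* $r-c\theta$, in steps that resemble those three parts. Rebalancing brings the lines close together. A few extra ballots then let us replace them by averages, or by combinations of a few standard functions. This leaves few constraints, so we can halve the number of fractionally treated candidates, as Karmarkar and Karp [9] do for bin packing. All but $O(\log\log \mathrm{OPT})$ of the halvings together cost only $O(1)$ ballots.

## 2. Reduction to a covering problem

Consider $n$ item *types* with integer *sizes* $A=a_1\ge\dots\ge a_n\ge0$, where $A\ge1$. There are also $n$ *rivals* with integer *demands* $d_j$. Put $a_{n+1}=0$. Write $|u|$ for the coordinate sum of a nonnegative vector, and $t_+=\max(t,0)$.

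A **$k$-cover** is a nonnegative integer $n\times n$ matrix $X$ whose row and column sums are at most $k$, and whose rows satisfy $a\cdot X_j\ge d_j$.

**Theorem 2.** Let $k\ge1$ and
$$\Lambda=\min\{\log(n+1),\ \log\log(k+4),\ \log\log(A+4)\}.$$
In time polynomial in $k$ and the input length, one can either correctly report that no $k$-cover exists or find a $(k+O(\Lambda))$-cover.

*Proof of Theorem 1 from Theorem 2.* We may assume that all added ballots rank $p$ first. Put $n=m-1$ and $a_i=\alpha_1-\alpha_{m+1-i}$. This is what $p$ gains on a rival placed $i$-th from the bottom. Let $d_j$ be rival $j$'s current lead over $p$, plus one if $j$ wins a tie against $p$.

A successful profile of $k$ ballots gives a $k$-cover by counting positions. Conversely, increase the entries of a $k$-cover until all row and column sums equal $k$. By König's theorem, the result decomposes in polynomial time into $k$ permutation matrices, which are successful ballots (compare [4]).

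Any $n$ cyclic shifts of the rivals gain at least $A$ on each rival, so $\mathrm{OPT}\le n(N+1)$. If $p$ does not already win, apply Theorem 2 for $k=1,2,\dots$. It first returns a cover at some $k\le\mathrm{OPT}$. ∎

## 3. The algorithm

A **$T$-plan** for a set $J$ of rivals gives each $j\in J$ a probability distribution on finitely many vectors $u\in\mathbb Q_{\ge0}^n$ satisfying
$$|u|\le k,\qquad a\cdot u\ge d_j,\qquad u_1,\dots,u_T\in\mathbb Z.$$
Demands in a plan may be rational. The plan's **load** is the sum of the rivals' expected vectors. A rival is **settled** if its distribution consists of one vector. A $T$-plan is also a $T'$-plan for every $T'\le T$.

We begin by approximately solving the configuration LP of [6], using the standard multiplicative weights method [10].

**Lemma 3.** In polynomial time one can either correctly report that no $k$-cover exists or find an $n$-plan for all rivals with load at most $k+1$ in every coordinate.

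*Proof.* Put $\eta=1/(4n^2k^2)$ and start with $y=(1,\dots,1)$. Perform $M_0=4n/\eta$ rounds as follows.

Round each coordinate of $y/|y|$ up to a multiple of $1/(4nk)$, obtaining $\hat y$. For each $j$, find a nonnegative integer vector $u_j$ minimizing $\hat y\cdot u_j$ subject to $|u_j|\le k$ and $a\cdot u_j\ge d_j$. Dynamic programming does this by storing the largest total size for each item count and each cost. Put $v=\sum_j u_j$.

If a $k$-cover exists, then all $u_j$ exist and
$$y\cdot v/|y|\le\hat y\cdot v\le k|\hat y|\le k+\tfrac14 .$$
If this fails, report that there is no $k$-cover. Otherwise multiply each $y_i$ by $1+\eta v_i$.

Each round multiplies $|y|$ by at most $1+\eta(k+\frac14)$. Let $\bar v$ be the average of $v$ over all rounds. Since $v_i\le nk$ and $\ln(1+t)\ge t-t^2$ for $t\ge0$, at the end
$$M_0(\eta\bar v_i-\eta^2n^2k^2)\le\ln y_i\le\ln n+M_0\eta(k+\tfrac14).$$
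Hence $\bar v_i\le k+1$. Give each rival the uniform distribution on its $M_0$ vectors. ∎

Call $T$ **admissible** if $T=0$, or if $1\le T<n$ and
$$a_T\ge(1+1/n)\,a_{T+1},\qquad a_1\ge2a_{T+1}.$$
Put $R=\min(k,A)$. The following lemma is proved in Section 4.

**Lemma 4 (halving).** Let $s<2n$ be a power of two, let $|J|\le s$, and let $T\le s/64$ be admissible. Put
$$\sigma=a_{T+1},\qquad L=\lceil\log(8Rs)\rceil,\qquad \varepsilon_s=2^{16}\min\{1,L^4/s\}.$$
Suppose we have a $T$-plan for $J$ with load at most $2k$ in every coordinate. In polynomial time we can find a $T$-plan for $J$, with demands $d_j-\sigma/s$, such that:

1. at most $s/2$ rivals are unsettled;
2. each coordinate of the load has grown by at most $\varepsilon_s$.

### Proof of Theorem 2

**The total cost.** Let $s_0$ be the least power of two that is at least $n$. The stages are $s=s_0,s_0/2,\dots,1$, so there are $O(\log(n+1))$ of them.

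Only $O(\log\log(8R))$ stages have $s<\log^4(8R)$. Over the other stages, the sum of $L^4/s$ is $O(1)$, because $L^4=O(\log^4(8R)+\log^4s)$. Therefore
$$\sum_s\varepsilon_s=O(\Lambda).\tag{1}$$
We may replace $k$ by $\max(k,k_0)$ for an absolute constant $k_0$, since a $k$-cover is also a cover for any larger parameter. By (1), we may thus assume $1+\sum_s\varepsilon_s\le k$.

**The cutoffs.** Let $T(s)$ be the largest admissible integer not exceeding $T_0=\lfloor s/64\rfloor$, and put $\sigma(s)=a_{T(s)+1}$. We claim that
$$\sigma(s)\le6a_{\lfloor s/64\rfloor+1}.\tag{2}$$
Let $T'$ be the largest index in $[1,T_0]$ with $a_{T'}\ge(1+1/n)a_{T'+1}$, or zero if there is none. Then
$$a_{T'+1}\le(1+1/n)^na_{T_0+1}\le3a_{T_0+1}.$$
If $T'$ is admissible, (2) follows. Otherwise $\sigma(s)\le a_1<2a_{T'+1}$, and (2) follows again.

**The stages.** Apply Lemma 3, and stop if it reports that there is no $k$-cover. Initially all rivals are active. At stage $s$, apply Lemma 4 to the active rivals with $T=T(s)$. Record the vectors of the settled rivals and deactivate those rivals.

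The hypotheses hold at every stage. At most $s$ rivals are active, $T(s)$ never increases, and the total load is at most $k+1+\sum_s\varepsilon_s\le2k$. After the last stage no rival is active.

The recorded vectors form a matrix $U$ with row sums at most $k$ and column sums $k+O(\Lambda)$ at most. Suppose $j$ is deactivated at stage $s_j$. Its first $T(s_j)$ entries are integers, and for its original demand $d_j$,
$$a\cdot U_j\ge d_j-\sum_{s\ge s_j}\sigma(s)/s\ge d_j-2\sigma(s_j).$$

**Rounding.** Find a nonnegative integer matrix $X$ in which every row-prefix sum and every column sum lies between the floor and ceiling of the corresponding sum of $U$. The row prefixes form one laminar family of sets of entries, and the columns form another. The incidence matrix of the union of two laminar families is totally unimodular (Edmonds; see [11, Chapter 41]). So $X$ exists and can be found by linear programming.

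The first $T(s_j)$ prefix sums of row $j$ are unchanged. Summation by parts gives
$$a\cdot(U_j-X_j)=\sum_{i=1}^n(a_i-a_{i+1})\sum_{i'\le i}(U_{ji'}-X_{ji'})\le\sigma(s_j).$$
By (2), rival $j$ falls short of its demand by at most $18a_{\lfloor s_j/64\rfloor+1}$.

**The last ballots.** Sort the rivals by increasing $s_j$. At most $s$ rivals are active at stage $s$, so the $t$-th rival has $s_j\ge t$. Its shortfall is therefore at most $18a_{\lceil t/64\rceil}$. Give it 18 items of type $\lceil t/64\rceil$.

This meets every demand. It adds 18 to each row sum and at most $18\cdot64$ to each column sum. The result is a $(k+O(\Lambda))$-cover. ∎

## 4. Proof of the halving lemma

If $T=0$, replace each distribution by its mean. Assume from now on that $T\ge1$, so $s\ge64$. Call the types $1,\dots,T$ *large* and the others *small*.

### 4.1 Options and their lines

An **option** $P$ consists of a vector $x_P\in\mathbb Z_{\ge0}^T$ of large items and a rational number $r_P$ such that
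$$c_P:=k-|x_P|\ge0,\qquad r_P\le c_P\sigma.$$
A **completion** of $P$ is a nonnegative, possibly fractional, vector $z$ of small items with $|z|\le c_P$ and $a\cdot z\ge r_P$. A completed option meets the demand $a\cdot x_P+r_P$. The **line** of $P$ is
$$\ell_P(\theta)=r_P-c_P\theta\qquad(0\le\theta\le\sigma).$$
It is nonincreasing, and $\ell_P(\sigma)\le0$.

For options with weights $\lambda_P\ge0$ and a supply vector $b\ge0$, put
$$F(\theta)=\sum_P\lambda_P\,\ell_P(\theta)_+,\qquad B(\theta)=\sum_{i>T}b_i(a_i-\theta)_+.$$
The next lemma is a form of the classical majorization criterion that also underlies the scheduling relaxation in [3].

**Lemma 5.** Completions with $\sum_P\lambda_Pz_P\le b$ on the small types exist if and only if $F(\theta)\le B(\theta)$ at every integer $\theta\in[0,\sigma]$. When they exist, linear programming finds them.

*Proof.* Any completion satisfies $\ell_P(\theta)_+\le\sum_i z_{P,i}(a_i-\theta)_+$. This proves necessity.

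For sufficiency, $F$ is convex and $B$ is linear between consecutive integers. Hence $F\le B$ throughout $[0,\sigma]$. Fix prices $y\ge0$ on the small types, and define
$$\varphi(t)=\min\{y\cdot z:\ z\ge0,\ |z|\le1,\ a\cdot z\ge t\}\qquad(0\le t\le\sigma).$$
This function is convex, nondecreasing and piecewise linear, with $\varphi(0)=0$ and $\varphi(a_i)\le y_i$. So it is a finite sum $\varphi(t)=\sum_e w_e(t-\theta_e)_+$ with $w_e\ge0$ and $\theta_e\in[0,\sigma]$.

The cheapest completion of $P$ costs zero if $r_P\le0$, and $c_P\varphi(r_P/c_P)$ otherwise. In both cases the cost is $\sum_e w_e\ell_P(\theta_e)_+$. The least total weighted cost is thus
$$\sum_e w_eF(\theta_e)\le\sum_e w_eB(\theta_e)=\sum_{i>T}b_i\varphi(a_i)\le\sum_{i>T}b_iy_i.$$
This holds for every $y\ge0$, so Farkas' lemma gives the required completions. ∎

**Passing to options.** Let $\nu$ be the total number of vectors in the given plan, and put $M=ks\nu$. Round each distribution to multiples of $1/M$, changing each probability by at most $1/M$. Each load coordinate grows by at most $1/s$. Round the new load up to multiples of $1/s$, and call the result $b$.

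Represent each distribution by $M$ vectors of weight $1/M$. Replace each vector $u$ of rival $j$ by the option with $x=(u_1,\dots,u_T)$ and $r=d_j-a\cdot x$. Its line is
$$\ell(\theta)=d_j-k\theta-\sum_{i\le T}x_i(a_i-\theta).\tag{3}$$
The discarded small coordinates are completions, so $F\le B$.

If $\sigma=0$, go directly to Section 4.5, with all options in $\mathcal F$, no knots, and all $h_P=0$. Otherwise $\sigma\ge1$.

### 4.2 Rebalancing

Repeat the following move while possible. Find options $P,Q$, a type $i\le T$ occurring in $x_Q$, and $\theta_0\in[0,\sigma]$ with
$$\ell_P(\theta_0)\ge2(a_i-\theta_0),\qquad \ell_Q(\theta_0)\le-2(a_i-\theta_0).$$
Move one item of type $i$ from $Q$ to $P$, and update $r_P,r_Q$ so that (3) still holds. All weights are equal, so the load on the large types does not change.

**The move is valid.** Put $g(\theta)=a_i-\theta$. By admissibility, $g\ge\sigma/n$ on $[0,\sigma]$. Since $\ell_P(\theta_0)>0\ge\ell_P(\sigma)$, we have $c_P\ge1$. The new lines $\ell_P-g$ and $\ell_Q+g$ are therefore nonincreasing. The first lies below $\ell_P$, and the second is negative at $\theta_0$. So both are nonpositive at $\sigma$, and both belong to options.

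**The move does not increase $F$.** For $\theta\le\theta_0$, the new line of $P$ is positive. Thus $P$'s term in $F$ falls by $g(\theta)/M$, and $Q$'s term rises by at most that amount. For $\theta\ge\theta_0$, the term of $Q$ stays zero and the term of $P$ does not rise.

**There are polynomially many moves.** The new line of $P$ is at least $\sigma/n$ at $\theta_0$, has slope at least $-k$, and is nonpositive at $\sigma$. So the interval $[\theta_0,\theta_0+\sigma/(nk)]$ lies in $[0,\sigma]$, and this line is nonnegative on it. On that interval $F$ falls by at least $\sigma/(nM)$. Initially $\int_0^\sigma F\le sk\sigma^2$, so there are at most $Msn^2k^2$ moves. Testing a triple $P,Q,i$ amounts to solving two linear inequalities in $\theta_0$.

When no move remains, set aside each rival whose options are all identical, merging them into one option of weight 1. Let $\mathcal F$ be the family of options of the other rivals. It has the following property.

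> **(★)** Let $P,Q\in\mathcal F$, $i\le T$ and $\theta\in[0,\sigma]$. Suppose that $Q$ contains an item whose type index is at least $i$, or that $i=1$. Then $\ell_P(\theta)<2(a_i-\theta)$ or $\ell_Q(\theta)>-2(a_i-\theta)$.

Indeed, if $Q$ contains a type $i'\ge i$, then $a_{i'}\le a_i$, so a violation would permit a move. If $i=1$ and $x_Q=0$, the same rival has an option $Q'$ with $x_{Q'}\ne0$. By (3), $\ell_{Q'}\le\ell_Q$, so a violation would permit a move from $Q'$.

For $r_P>0$, call $\rho_P=r_P/c_P\in(0,\sigma]$ the **root** of $P$. Applying (★) with $i=1$ at the midpoint of two roots gives
$$c_P,c_Q\ge\kappa>0\quad\Longrightarrow\quad|\rho_P-\rho_Q|<4A/\kappa.\tag{4}$$

### 4.3 Compressing a class of options

To **boost** $P$ by $t$ items of type $i\le T$, add $\min(t,c_P)$ such items to $x_P$ and subtract their total size from $r_P$. The result is an option meeting the same demand. If its line is $\ell'$, then for $\gamma\in[0,\sigma]$,
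$$\ell_P(\gamma)\le t(a_i-\gamma)\quad\Longrightarrow\quad \ell'(\theta)_+\le c_P(\gamma-\theta)_+\ \text{ for all }\theta.\tag{5}$$
Here $c_P$ is the value before the boost. To prove (5), it is enough to show $\ell'(\gamma)\le0$. This is immediate if $t\le c_P$. Otherwise $\ell'$ is the constant $r_P-c_Pa_i\le0$.

For a class $\mathcal K\subseteq\mathcal F$, let $F_{\mathcal K}$ be its contribution to $F$ after rebalancing. Its *mass* is its total weight, which is at most $s$. We may modify its options by splitting them into copies of smaller weight, by boosting them, and by lowering $r_P$ once by $\sigma/s$.

A **compression** of $\mathcal K$ consists of such modifications, a finite set $G$ of *knots*, and a function
$$h_P\in\operatorname{span}\{(\gamma-\theta)_+:\gamma\in G\}$$
for each resulting option. We require that, at every integer $\theta\in[0,\sigma]$,
$$\ell_P(\theta)_+\le h_P(\theta),\qquad \sum_P\lambda_Ph_P(\theta)\le F_{\mathcal K}(\theta),\tag{6}$$
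where $\ell_P$ is the modified line. The **cost** is the largest increase in the load of a large type.

Options with $r_P\le0$ receive $h_P=0$ and need no knots. All classes below consist of options with $r_P>0$.

**Lemma 6 (averaging).** Suppose $\mathcal K$ has mass $\mu>0$ and each of its options contains an item of type index at least $i$. Then $\mathcal K$ has a compression with one knot. It adds at most $6\mu/i$ to the load of each type in $(i/2,i]$, and nothing to other types.

*Proof.* Let $\gamma=\sum\lambda_Pr_P/\sum\lambda_Pc_P$ be the root of the average line, and put $g=a_i-\gamma>0$. By (★), either all values $\ell_P(\gamma)$ are below $2g$, or all are above $-2g$. Their weighted sum is zero, so in either case
$$\sum\lambda_P\ell_P(\gamma)_+\le2g\mu.$$
Put $t_P=\lceil\ell_P(\gamma)_+/g\rceil$. Then $\sum\lambda_Pt_P\le3\mu$.

Split each option equally among the at least $i/2$ types in $(i/2,i]$, and boost each copy by $t_P$ items of its type. This gives the stated load bound. These types have size at least $a_i$, so (5) lets us take $h_P=c_P(\gamma-\theta)_+$. Finally,
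$$\sum\lambda_Pc_P(\gamma-\theta)_+=\Big(\sum\lambda_P\ell_P(\theta)\Big)_+\le F_{\mathcal K}(\theta),$$
where $c_P$ and $\ell_P$ refer to the options before boosting. ∎

The other compressions use interpolation. Suppose $\gamma<\rho<\gamma'$ for consecutive knots $\gamma,\gamma'$, and write $\rho=\xi\gamma+(1-\xi)\gamma'$. The **interpolant** of $c(\rho-\theta)_+$ is
$$c\big[\xi(\gamma-\theta)_++(1-\xi)(\gamma'-\theta)_+\big].$$
By convexity it is at least $c(\rho-\theta)_+$. Equality holds outside the open *cell* $(\gamma,\gamma')$. Inside the cell, the interpolant is at most $c(\gamma'-\theta)$. If $\rho$ is a knot, the function is its own interpolant.

**Lemma 7.** A class in which every $c_P\ge4A$ has a compression with three knots and cost zero.

*Proof.* By (4), all roots lie in $[t,t+2]$ for some integer $t$. Interpolate with knots $t,t+1,t+2$. No value at an integer changes. ∎

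**Lemma 8.** Suppose $\kappa\le c_P\le2\kappa$ throughout $\mathcal K$. Then $\mathcal K$ has:

- **(a)** a compression with at most $s/16+2$ knots and cost at most $512$;
- **(b)** for any rational $\mu>0$ and $0<\eta\le1$, a compression with at most $s/\mu+L/\eta+3$ knots and cost at most $32\mu\eta$.

*Proof.* We pay for interpolation by boosting the most demanding options, in the spirit of the grouping in [9]. Put $w=32$ in (a), and $w=2\mu\eta$ in (b).

Let $\beta$ be the least root. By (4) and $\beta\le\sigma\le A/2$, every option in the class satisfies
$$\ell_P(\beta)\le8A\le16(a_1-\beta).$$
Select mass $w$ of options with the largest roots, splitting one option if necessary. Boost each by 16 items of type 1. This costs at most $16w$, and (5) lets us take $h_P=c_P(\beta-\theta)_+$. If the whole class has mass at most $w$, select it all, and we are done.

Otherwise let $\tau$ be the least root among the selected options before boosting. For each selected option, $h_P$ is at most the positive part of its old line. For $\theta\in[\beta,\tau]$ these $h_P$ vanish, so the selected options together save at least
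$$w\kappa(\tau-\theta).\tag{7}$$

Every unselected root lies in $[\beta,\tau]$. Define $\rho'_P$ for the unselected options as follows.

- In (a), put $\rho'_P=\rho_P$.
- In (b), put $\delta=\sigma/(2\kappa s)$ and $\rho'_P=\max(\beta,\rho_P-\delta)$, and then lower $r_P$ by $\sigma/s$.

In both cases, $c_P(\rho'_P-\theta)_+$ lies between the positive parts of the new and old lines. Let $h_P$ be its interpolant. The knots will lie in $[\beta,\tau]$ and include both endpoints.

Let $\mu_I$ be the mass of the points $\rho'_P$ in an open cell $I=(\gamma,\gamma')$. At $\theta\in I$, interpolation adds at most $2\kappa\mu_I(\gamma'-\theta)$. Outside the cells it adds nothing. By (7), it suffices to ensure
$$2\mu_I(\gamma'-\theta)\le w(\tau-\theta)\qquad(\theta\in I).\tag{8}$$

For (a), add at most $s/16$ quantiles of the points $\rho'_P$ as knots, so that every open cell has mass at most 16. Since $\gamma'\le\tau$, (8) holds.

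For (b), add at most $s/\mu$ quantiles, so that every open cell has mass at most $\mu$. Also add all points
$$\tau-\delta(1+\eta)^e>\beta,\qquad e=0,1,2,\dots.$$
A cell with $\gamma'>\tau-\delta$ has mass zero. Every other cell satisfies $\gamma'-\gamma\le\eta(\tau-\gamma')$. In either case (8) holds.

It remains to count the last group of knots. Since $\kappa\le k$ and $\sigma\ge1$,
$$\frac{\tau-\beta}{\delta}\le\min\Big(\sigma,\frac{4A}{\kappa}\Big)\frac{2\kappa s}{\sigma}\le8Rs\le2^L.$$
As $1+\eta\ge2^\eta$, there are at most $L/\eta+1$ of them. ∎

### 4.4 Compressing all options

We partition the options of $\mathcal F$ with $r_P>0$ into classes and compress each class separately. We will use at most $s/4$ knots in total.

**Case 1: $s\ge L^4$.** Apply Lemma 7 to the options with $c_P\ge4A$. The others have $1\le c_P<4R$, so they form at most $L$ classes of the form $2^e\le c_P<2^{e+1}$.

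Apply Lemma 8(b) to each, with $\mu=32L$ and $\eta=32L^2/s$. We have $\eta\le1$ because $L\ge9$. The number of knots is at most
$$L\Big(\frac{s}{32L}+\frac{s}{32L}+3\Big)+3=\frac{s}{16}+3L+3\le\frac s4.$$
The total cost is at most $32L\mu\eta=2^{15}L^4/s$.

**Case 2: $s<L^4$.** Apply Lemma 8(a), with $\kappa=k/2$, to the options with $c_P\ge k/2$.

Every other option contains more than $k/2$ large items. Group these options by the power of two $i$ for which their highest type index lies in $[i,2i)$. Before compression, each type has load at most $2k+1/s\le3k$. So the types below $2i$ have total load at most $6ik$, and group $i$ has mass at most $12i$.

Apply Lemma 6 to each nonempty group. It adds at most 72 to each type in $(i/2,i]$, and these ranges are disjoint. The total cost is at most $512+72$. There are at most $T$ groups, so the number of knots is at most $s/16+2+T\le s/4$.

In both cases, the cost plus the initial rounding loss $2/s$ is at most $\varepsilon_s$.

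### 4.5 Taking a vertex

Choose new weights $\lambda'_P\ge0$ for the modified options of $\mathcal F$, subject to these equations:

- the weights of each rival sum to one;
- $\sum\lambda'_Px_P=\sum\lambda_Px_P$;
- $\sum\lambda'_Ph_P=\sum\lambda_Ph_P$, coefficient by coefficient.

The old weights are feasible. Besides one equation per rival, there are at most $T+s/4\le s/2$ equations. At a vertex of this polytope, the number of positive variables is at most the number of equations. Every rival has a positive variable, so at most $s/2$ rivals have more than one. Take such a vertex.

Restore the rivals that were set aside. By (6), the function $F$ of the resulting options is at most $B$ at every integer in $[0,\sigma]$. Lemma 5 therefore completes all options within the small-item supply $b$. Each option receives a single completion, so every rival with one option is settled.

Demands have fallen by at most $\sigma/s$. The load on a small type has grown by at most $2/s$, and the load on a large type by at most $\varepsilon_s$. This is the required plan.

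Every step takes polynomial time. Encoding lengths also do not compound across stages. The output has at most $2s$ vectors, and the next stage begins by rounding the probabilities and supplies and discarding the small coordinates. Demands remain integer multiples of $1/s_0$. ∎

This completes the proofs of Theorems 1 and 2.

## 5. Lifting a set of candidates

Schmerler and Hazon [1] approach manipulation of a negotiating team by lifting a prescribed set of candidates to the top of the aggregate ranking. They treat Borda and approval rules. Theorem 2 handles this task for every scoring rule.

**Corollary 9.** Let $H$ be a set of $t$ candidates, where $1\le t<m$. Let OPT now be the least number of added ballots that place $H$ in the top $t$ positions of the aggregate ranking. The guarantee of Theorem 1 holds for this problem.

*Proof.* As in [1, 8], we treat the two sides separately. We may assume that each added ballot ranks $H$ first, since swapping a member with a higher-ranked nonmember cannot hurt. Subtract $\alpha_t$ from every score on these ballots. Members then gain amounts $\alpha_i-\alpha_t$ for $i\le t$, and nonmembers lose amounts $\alpha_t-\alpha_i$ for $i>t$.

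Give a candidate with final score $S$ the key $mS+\pi$, where $\pi\in\{0,\dots,m-1\}$ is its tie-breaking priority. The manipulation succeeds exactly when, for some integer $z$, all members have keys at least $z$ and all nonmembers have keys below $z$. For fixed $z$ these are two independent covering instances, with sizes at most $A$. An instance whose sizes are all zero is trivial. The members' demands are nondecreasing in $z$, and the nonmembers' demands are nonincreasing.

Fix $k$. Use Theorem 2 and bisection to find $z$ such that we hold a $(k+O(\Lambda))$-cover for the members at $z$, while no $k$-cover exists for them at $z+1$. For the initial endpoints, take one threshold where all their demands are nonpositive and one where some demand exceeds $kA$.

If $k$ ballots suffice with threshold $z^*$, then $z^*\le z$. So the nonmembers have a $k$-cover at $z$, and Theorem 2 returns a $(k+O(\Lambda))$-cover for them. Pad the two covers to a common parameter, decompose them into permutations, and concatenate the permutations into ballots.

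One side has largest size at least $A/2$, so cyclic shifts give $\mathrm{OPT}\le2m(N+1)$. Trying $k=1,2,\dots$ therefore takes polynomial time and succeeds at some $k\le\max(1,\mathrm{OPT})$. ∎
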